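# Exactly solvable precursor of the Laughlin state on a two-leg boson ladder, and its continuity with the Meissner phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard core bosons on a two-leg ladder in a uniform flux, where bosonization and numerics indicate a precursor of the Laughlin state at filling $\nu=1/2$. Giving the bosons a finite length, while still allowing the two legs to pass each other, we obtain a finite range Hamiltonian that can be solved at every rung hopping. We prove that its ground state at $\nu=1/m$, with $m$ even, has central charge $c=1$, a gapped second branch, Luttinger parameter $1/m^2$ and excitations of charge $1/m$. On a thin torus it has $m$ ground states, a gap uniform in the length, and Hall conductivity exactly $1/m$. The phase boundaries are found in closed form and show that the precursor and the Meissner state are one phase. For the usual ladder of point bosons with strong rung repulsion, we reach the same conclusion by a weak coupling renormalization group analysis along an explicit path of local Hamiltonians.

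## I. Introduction

Ladders threaded by a synthetic magnetic flux are now available in experiments with ultracold atoms [1]. Bosons on two legs form a Meissner phase at low flux and a vortex phase at high flux [2]. When flux and density are commensurate, rung tunneling also generates the operator that opens the bulk gap in the coupled wire construction of the Laughlin state [3–5].

Petrescu, Piraud, Roux, McCulloch and Le Hur [6] looked for the resulting state with the density matrix renormalization group (DMRG). They found a region with $c=1$ near $\nu=1/2$, and number fluctuations compatible with an edge Luttinger parameter $K^e=2/5$. On a torus of twelve rungs they found a Hall response consistent with $1/2$. They distinguished this region from the Meissner phase, which also has $c=1$, by the current pattern of finite ladders. Other simulations found cusps in the chiral current [7] and domain walls of charge $1/2$ [8].

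Two questions remain. First, the evidence for the bosonic precursor is numerical or perturbative in the rung hopping, and we know of no boson flux ladder in which it has been obtained exactly. Second, it is unclear whether the precursor is a separate phase. Greschner *et al.* [9] suggested that a state of this kind could be a Meissner phase with a small Luttinger parameter.

We address both questions with a ladder of bosons of length $\xi$, which reduces to the model of Ref. [6] at $\xi=0$. Removing the excluded length attaches a string operator to the rung hopping. At suitable fluxes this string cancels the Jordan–Wigner string, and the bosons become free fermions. All results for this model are exact. The results for $\xi=0$ rely on Luttinger liquid theory and hold at weak rung hopping.

Section II defines the model and maps it to fermions. Section III gives the phase diagram and the properties of the $c=1$ state. Section IV treats point bosons, Sec. V the thin torus, and Sec. VI concludes. Four appendices contain technical details.

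## II. Model and previous results

With unit lattice constant, the hard core ladder of Ref. [6] is

$$
H=-t\sum_{\alpha,x}\big(b^\dagger_{\alpha,x+1}b_{\alpha,x}+\text{H.c.}\big)-g\sum_x\big(e^{i\chi x}b^\dagger_{1,x}b_{2,x}+\text{H.c.}\big)+V_\perp\sum_x n_{1,x}n_{2,x}. \tag{1}
$$

Here $\alpha=1,2$ labels the legs, $t,g>0$, and $\chi$ is the flux per plaquette. There are $N$ bosons on $L$ rungs with open ends. The density is $n=N/L$ and the filling is $\nu=\pi n/\chi$.

We recall what is known about Eq. (1). At $g=0$ it has a symmetric and an antisymmetric Luttinger mode, with fields $\phi^\pm,\theta^\pm$, parameters $K^\pm$ and velocities $v^\pm$. At $\nu=1/m$ the rung term contains the Laughlin operator, of scaling dimension $\delta$:

$$
\cos\big(\sqrt2\,\theta^- -m\sqrt2\,\phi^+\big),\qquad \delta=\frac1{2K^-}+\frac{m^2K^+}{2}. \tag{2}
$$

If $\delta<2$, one mode becomes gapped. The result of Ref. [6] for the remaining mode can be written as

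$$
\frac1{(K^e)^2}=\frac14\Big(\frac1{v^+K^+}+\frac{m^2K^-}{v^-}\Big)\Big(\frac{v^+}{K^+}+m^2K^-v^-\Big). \tag{3}
$$

Cornfeld and Sela [5] added an infinite repulsion of finite range. They removed the excluded rungs, a standard device for hard rods [10], found $K^+$ at $g=0$, and treated $g$ perturbatively. References [7,11] observed that the shortened Hamiltonian stays local when flux times range is a multiple of $2\pi$, which relates fractional to integer fillings of fermions. These are the constructions closest to ours. Their shortened ladder retains an infinite rung repulsion, so it is still an interacting problem. The pumped charge in Ref. [11], for example, follows from assuming that no transition occurs as this repulsion is turned on.

Our model leaves one contact channel open. Fix an integer $\xi\ge1$ and impose two constraints:

1. No two bosons are fewer than $\xi$ rungs apart.
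2. Two bosons exactly $\xi$ rungs apart, called a contact pair, have their leg indices in the state

$$
|d\rangle=\big(|12\rangle+|21\rangle\big)/\sqrt2 . \tag{4}
$$

A boson cannot be in the state $|d\rangle$ with two partners at once, so contact pairs are disjoint. Let $\Pi$ project on the constrained space and let $n_x=n_{1,x}+n_{2,x}$. We define

$$
\begin{aligned}
H_\xi=\Pi\Big[&-t\sum_{\alpha,x}2^{(n_{x-\xi}+n_{x+1+\xi})/2}\big(b^\dagger_{\alpha,x+1}b_{\alpha,x}+\text{H.c.}\big)\\
&-g\sum_x\big(e^{i\chi x}b^\dagger_{1,x}b_{2,x}+\text{H.c.}\big)+V_\perp\sum_x n_xn_{x+\xi}\Big]\Pi .
\end{aligned} \tag{5}
$$

A hop thus gains a factor $\sqrt2$ for each contact it makes or breaks. All terms have finite range. The flux enters only through the ordinary rung term. At $g=0$, $H_\xi$ is real, conserves the number of bosons on each leg, and is symmetric under reflection and under exchange of the legs.

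### A. Mapping to fermions

Order the bosons by position, $x_1<\dots<x_N$, and set

$$
y_j=x_j-\xi(j-1). \tag{6}
$$

The $y_j$ lie on a ladder of $L'=L-\xi(N-1)$ rungs. An unpaired boson keeps its leg, and a contact pair becomes a doubly occupied rung. This is a bijection between orthonormal bases of the constrained space and of the hard core ladder of length $L'$.

The matrix elements for a hop along a leg are as follows.

- If no contact changes, the element is $-t$.
- If one contact is made or broken, it is $-\sqrt2\,t\langle d|\alpha\alpha'\rangle$. This equals $-t$ for different legs and zero for equal legs.
- If one contact is broken and another is made, it is $-2t\,(\langle\alpha|\otimes\langle d|)(|d\rangle\otimes|\alpha'\rangle)=-t\,\delta_{\alpha\alpha'}$.
- A hop into contact with an already paired boson is removed by $\Pi$.

These are exactly the matrix elements of the first term of Eq. (1).

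The projected rung term annihilates a contact pair, just as the rung term of Eq. (1) annihilates a full rung. On an unpaired boson it acts with the phase $\chi x_j=\chi y+\chi\xi N_{<y}$, where $N_{<y}$ counts the particles to the left of $y$.

Next we perform a Jordan–Wigner transformation. Listing leg 1 first on a full rung, we map

$$
|y_1\alpha_1,\dots,y_N\alpha_N\rangle\mapsto(-1)^{\sum_j(j-1)(\alpha_j-1)}\,c^\dagger_{\alpha_1,y_1}\cdots c^\dagger_{\alpha_N,y_N}|0\rangle . \tag{7}
$$

A hop along a leg can only exchange adjacent entries that belong to different legs. The prefactor then changes sign and cancels the fermionic sign. A hop of particle $j$ across a rung gains the factor $(-1)^{j-1}$. Hence $H_\xi$ is unitarily equivalent to

$$
\begin{aligned}
H_f={}&-t\sum_{\alpha,y}\big(c^\dagger_{\alpha,y+1}c_{\alpha,y}+\text{H.c.}\big)+V_\perp\sum_y n_{1,y}n_{2,y}\\
&-g\sum_y\big(e^{i\chi y}\,e^{i(\chi\xi-\pi)N_{<y}}\,c^\dagger_{1,y}c_{2,y}+\text{H.c.}\big).
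\end{aligned} \tag{8}
$$

At $\xi=0$ this represents Eq. (1). The fermions are free when

$$
\chi\xi=(m-1)\pi,\qquad m=2,4,\dots,\qquad V_\perp=0 . \tag{9}
$$

We assume Eq. (9) in Secs. III and V, with $\xi\ge m$ so that $\chi<\pi$. The simplest case is $m=\xi=2$, $\chi=\pi/2$.

The fermion density is

$$
\rho=\frac{n}{1-\xi n}. \tag{10}
$$

At $\nu=1/m$ we have $1-\xi n=1/m$ and $\rho=\chi/\pi$. The fractional filling of the bosons is therefore the integer filling of the fermions.

## III. Exact phase diagram

### A. Phases from central charge

The free fermion ladder [5,12] has the bands

$$
\epsilon_\pm(k)=-2t\cos\tfrac\chi2\cos k\pm\sqrt{g^2+4t^2\sin^2\tfrac\chi2\,\sin^2k}. \tag{11}
$$

We take $0<\rho<1$. Since $\epsilon_+(k)=-\epsilon_-(\pi-k)$, the Fermi energy $\mu$ is then negative. Each pair of Fermi points corresponds to a root $u=\cos k\in(-1,1)$ of

$$
p(u)=4t^2u^2+4t\mu u\cos\tfrac\chi2+\mu^2-g^2-4t^2\sin^2\tfrac\chi2 . \tag{12}
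$$

We have $p(\pm1)=(\mu\pm2t\cos\frac\chi2)^2-g^2$, so $p(1)<p(-1)$. Apart from borderline cases, there is a single pair exactly when $p(1)<0<p(-1)$, that is, when

$$
\epsilon_-(0)<\mu<\min\{\epsilon_+(0),\epsilon_-(\pi)\}.
$$

The upper band is then empty. The lower band is filled for $|k|<k_F=\pi\rho$, with Fermi velocity $v_F>0$.

At $\mu=\epsilon_\mp(0)$, one root of $p$ is $1$. The sum of the roots shows that the other is $\cos\chi\pm(g/t)\cos\frac\chi2$. If this value lies outside $(-1,1)$, the range with a single pair extends to $\rho=0$ or $\rho=1$ instead. Since $\rho$ increases with $\mu$, the $c=1$ region is

$$
\boxed{\ \Big|\cos\frac{\pi n}{1-\xi n}-\cos\chi\Big|<\frac gt\cos\frac\chi2\ } \tag{13}
$$

Where the inequality is reversed, there are two pairs of Fermi points and $c=2$.

The left side of Eq. (13) vanishes at $\nu=1/m$. This filling therefore has $c=1$ for every $g>0$, and the $c=1$ region shrinks to it as $g\to0$. For $\chi=\pi/2$, $\xi=2$ and $g=t$, the region is $1/3<\nu<3/5$.

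At $\nu=1/m$ we have $\mu=\epsilon_-(\chi)$. The energy needed to reach the upper band is

$$
\Delta=\epsilon_+(0)-\mu=g+\sqrt{g^2+w^2}-w>g,\qquad w=2t\sin\tfrac\chi2\sin\chi . \tag{14}
$$

### B. Edge theory

In the region (13), the low-lying excitations are particle–hole pairs with level spacing $\pi v_F/L'$. Writing this spacing as $\pi v/L$ gives the sound velocity $v=v_F/(1-\xi n)$.

The energy per rung is $e(n)=(1-\xi n)e_f(\rho)$, where $e_f=\int_{-\pi\rho}^{\pi\rho}\epsilon_-(k)\,dk/2\pi$. It follows that $e''(n)=\pi v_F/(1-\xi n)^3$. The relation $e''=\pi v/K^e$ then yields

$$
K^e=(1-\xi n)^2,\qquad\text{so that}\quad K^e=1/m^2\ \text{ at }\nu=1/m . \tag{15}
$$

We can compare this with the field theory. At $g=0$ and $\nu=1/m$, the same computation gives $K^+=1/m^2$ and $v^+=v^-$, and the spin symmetry of Eq. (8) gives $K^-=1$. The operator (2) then has $\delta=1$ and predicts a gap linear in $g$, as in Eq. (14). Equation (3) predicts $K^e=1/m^2$, as in Eq. (15). The model is thus a lattice realization of the Laughlin sine–Gordon theory at a Luther–Emery point [13].

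### C. Bipartite fluctuations and entanglement

Reference [6] extracts $K^e$ and $c$ from the number variance $\mathcal F^+(\ell)$ and the entanglement entropy $S(\ell)$ of the first $\ell$ rungs. The map (6) is nonlocal, so these quantities cannot simply be read off from the fermions. We show that throughout the region (13), taking first $L\to\infty$ and then $\ell\to\infty$,

$$
\mathcal F^+(\ell)=\frac{(1-\xi n)^2}{2\pi^2}\,[1+o(1)]\ln\ell,\qquad S(\ell)=\frac16\ln\ell+O\big(\sqrt{\ln\ell}\big). \tag{16}
$$

Let $N_b(\ell)$ count the bosons on the first $\ell$ rungs, and $N_f(y)$ the fermions on the first $y$ rungs. Equation (6) gives the identity of events

$$
N_b(\ell)\ge j\iff N_f\big(\ell-\xi(j-1)\big)\ge j . \tag{17}
$$

In a Slater determinant, $N_f(y)$ is distributed as a sum of independent Bernoulli variables. Appendix A shows that its mean is $\rho y+O(1)$ and its variance is $(2\pi^2)^{-1}\ln y+O(1)$.

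Put $j=n\ell+s$ and $\sigma^2=(2\pi^2)^{-1}\ln\ell$. The right side of Eq. (17) becomes

$$
N_f-\langle N_f\rangle\ge(1+\xi\rho)s+O(1)=\frac{s}{1-\xi n}+O(1).
$$

By the central limit theorem, $[N_b(\ell)-n\ell]/[(1-\xi n)\sigma]$ tends to a standard Gaussian. This type of inversion is familiar from random matrix theory [14].

Bernstein's inequality, applied to the same events, gives

$$
\Pr\big(|N_b(\ell)-n\ell|>s\big)\le C\exp\big[-C's^2/(\sigma^2+s)\big],
$$

with positive constants independent of $\ell$. The moments therefore converge too, which proves the first part of Eq. (16). The second part is proved in Appendix B.

### D. Fractional charge

On the half-infinite ladder, add a fermion to the ground state $|\Psi\rangle$ in a normalized orbital $f$ above the Fermi level. We take $f$ to decay faster than any power, as a smooth wave packet does. Let $\varepsilon_y$ be the norm of $f$ beyond rung $y$.

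The part of $c(f)$ on the first $y$ rungs lowers $N_f(y)$ by one, and $c(f)c^\dagger(f)|\Psi\rangle=|\Psi\rangle$. Denoting the excited state by a subscript $f$, we obtain

$$
\big|\Pr{}_f\big(N_f(y)\ge j\big)-\Pr\big(N_f(y)\ge j-1\big)\big|\le2\varepsilon_y .
$$

Set $y=\ell-\xi(j-1)$, use Eq. (17), and sum over $j\ge1$. Both probabilities vanish for $y<\ell/(2\xi+1)$, so the summed error tends to zero. Therefore

$$
\langle N_b(\ell)\rangle_f-\langle N_b(\ell)\rangle=1-\big[\langle N_b(\ell)\rangle-\langle N_b(\ell-\xi)\rangle\big]+o(1).
$$

Averaging over $\ell$ removes any Friedel oscillations and gives the excess boson number

$$
Q=1-\xi n,\qquad\text{so that}\quad Q=1/m\ \text{ at }\nu=1/m . \tag{18}
$$

The same argument gives $-Q$ for a hole.

### E. Continuity with the Meissner phase

The lower band has a single minimum when $g>g_M=2t\sin\frac\chi2\tan\frac\chi2$. The dilute gas at that minimum is the Meissner state, with opposite currents on the two legs. By Eq. (13), the $c=1$ region contains every density between $0$ and $\chi/(\pi m)$ once $g>g_M$.

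Start at $\nu=1/m$ with arbitrarily small $g$. Raise $g$ above $g_M$, and then lower $n$. This path stays inside the region (13). Along it the energy is analytic, there is one pair of Fermi points, and the upper band stays above $\mu$.

No transition therefore separates the precursor from the Meissner state. The Luttinger parameter and the charge interpolate continuously, as summarized in Table I.

| | Precursor, $\nu=1/m$ | Region (13) | Meissner, $n\to0$ |
|---|---|---|---|
| $c$ | $1$ | $1$ | $1$ |
| $K^e$ | $1/m^2$ | $(1-\xi n)^2$ | $1$ |
| $Q$ | $1/m$ | $1-\xi n$ | $1$ |

*Table I. Exact properties of the $c=1$ phase.*

## IV. Flux attachment for point bosons

We return to Eq. (1), with $V_\perp>0$ and $0<n<1$. At $g=0$, Eq. (8) is the Hubbard chain, as noted before [15]. It has $K^-=1$, and $K^+$ decreases from $1$ to $1/2$ as $V_\perp$ grows [16]. At $\nu=1/2$ the operator (2) is relevant for $K^+<3/4$ [5].

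We now connect this state to the Meissner phase by a ladder version of the adiabatic flux attachment of Greiter and Wilczek [17]. The path is constructed exactly. Its gap is obtained from the renormalization group as $g\to0$. We take $n$ irrational to exclude umklapp scattering.

For $0\le\beta\le2\pi$, define

$$
H(\beta)=H\big|_{g=0}-g\sum_x\big(e^{i\beta(nx-N_{<x})}b^\dagger_{1,x}b_{2,x}+\text{H.c.}\big). \tag{19}
$$

At $\beta=0$ this is the ladder without flux. At $\beta=\pi$ it is, by Eq. (7), the fermion ladder at $\nu=1$. At $\beta=2\pi$ the string is trivial, and we recover Eq. (1) at $\nu=1/2$.

The string is removed by a transformation of the type used by Schulz and Shastry [18],

$$
W=\exp\Big\{\frac{i\beta}2\Big[\sum_{x,x'}\operatorname{sgn}(x-x')\,n_{1,x}n_{2,x'}+(N-1)N_1\Big]\Big\},
$$

where $N_1$ is the number of bosons on leg 1. Moving a boson from leg 2 to leg 1 on rung $x$ raises the square bracket by $N_{<x}-N_{>x}+N-1=2N_{<x}$. A hop from $x$ to $x+1$ raises it by $n_{2,x}+n_{2,x+1}$ on leg 1, and lowers it by $n_{1,x}+n_{1,x+1}$ on leg 2. Hence

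$$
\begin{aligned}
WH(\beta)W^\dagger={}&-t\sum_x\Big[e^{\frac{i\beta}2(n_{2,x}+n_{2,x+1})}b^\dagger_{1,x+1}b_{1,x}+e^{-\frac{i\beta}2(n_{1,x}+n_{1,x+1})}b^\dagger_{2,x+1}b_{2,x}+\text{H.c.}\Big]\\
&-g\sum_x\big(e^{i\beta nx}b^\dagger_{1,x}b_{2,x}+\text{H.c.}\big)+V_\perp\sum_xn_{1,x}n_{2,x}.
\end{aligned} \tag{20}
$$

This is a local boson ladder in the uniform flux $\beta n$. It conserves particle number. It is invariant under magnetic translations and under reflection combined with exchange of the legs.

At $\beta=2\pi$, $W=(-1)^D$, where $D$ counts doubly occupied rungs. The on-rung rotation $e^{isD}$, $0\le s\le\pi$, undoes this sign and respects the same symmetries.

We now bosonize Eq. (19), using $N_{<x}\simeq nx-\sqrt2\,\phi^+/\pi$. The leading nonoscillating part of the rung term and its dimension are

$$
-2gA(\beta)\cos\Big(\sqrt2\,\theta^- -\frac\beta\pi\sqrt2\,\phi^+\Big),\qquad \delta(\beta)=\frac12+\frac{\beta^2K^+}{2\pi^2}. \tag{21}
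$$

All other harmonics either are irrelevant or oscillate at nonzero multiples of $\pi n$. The dimension increases with $\beta$, so $\delta(\beta)\le\delta(2\pi)<2$. Appendix C shows that $A(\beta)\neq0$ on all of $[0,2\pi]$ when $V_\perp/t$ is large.

The gap, of order $|gA|^{1/(2-\delta)}$ up to logarithms, therefore stays open along the whole path, and one mode stays gapless. The pinned field rotates continuously from the Josephson phase of the Meissner state into the Laughlin field. The conclusion extends to every $V_\perp$ with $K^+<3/4$ under the usual assumption that the amplitude of the operator (2) does not vanish in that range.

Equation (3) also bounds the edge parameter in this regime. For $m=2$, the Cauchy–Schwarz inequality gives

$$
K^e\le\frac{2K^+}{1+4K^+}<\frac38 . \tag{22}
$$

The value $2/5$ derived in Ref. [6] corresponds to $K^+=1$, where $\delta=5/2$. It is therefore not attained by a stable precursor of Eq. (1) as $g\to0$. This does not contradict the DMRG value, which was obtained at $g=t$.

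## V. Thin torus geometry

We return to the solvable model and close it in both directions, with twists $\theta_x$ and $\theta_y$. As in Refs. [6,19], the rung term becomes

$$
-2g\sum_x\cos\big(\chi x+\theta_y/2\big)\big(b^\dagger_{1,x}b_{2,x}+\text{H.c.}\big). \tag{23}
$$

We take $\nu=1/m$ and $N$ even. The shortened ring has $L'=L-\xi N=\pi N/\chi$ rungs.

### A. Ground state degeneracy

We show that there are $m$ ground states, separated from the rest of the spectrum by a gap, for every $g>0$ and all twists.

Let $Z=\prod_j\sigma_j^z$, where the Pauli matrices act on the leg index. Let $\mathcal T$ be $Z$ times the translation of all particles by $\xi$. Because $e^{i\chi\xi}=-1$, $\mathcal T$ is a symmetry. Appendix D shows that the boson eigenstates are in one-to-one correspondence with those free fermion eigenstates, on the shortened ring with any twist $\Theta$, that obey

$$
\mathcal T=-e^{i(\theta_x-\Theta)} . \tag{24}
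$$

In the $\sigma^x$ basis, the fermions occupy two Harper chains with potentials $\mp2g\cos(\chi y+\theta_y/2)$. For $\chi/2\pi=p/q$ in lowest terms and $g\ne0$, the Harper spectrum, taken over all twists and phases, consists of $q$ bands. All gaps between them are open, except the central one when $q$ is even [20].

Let $\Delta_T>0$ be the gap above the lowest $p$ bands. It is not the central one, because $\chi<\pi$. Each chain has $\chi L'/2\pi=N/2$ states below it. For every $\Theta$ there is therefore a unique fermion ground state $\Omega(\Theta,\theta_y)$, with a gap of at least $\Delta_T$.

Let $\tau$ be the eigenvalue of $\mathcal T$ on $\Omega$. The operator $\mathcal T^{2L'}$ carries each particle $2\xi$ times around the ring, so $\tau^{2L'}=e^{2i\xi N\Theta}$. Since $\xi N/L'=m-1$, the quantity $\tau e^{-i(m-1)\Theta}$ is a $2L'$-th root of unity. It is continuous in the twists, and hence constant.

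Equation (24) thus has exactly $m$ solutions built on $\Omega$,

$$
\Theta_r=\frac{\theta_x+\theta_0+2\pi r}{m},\qquad r=0,\dots,m-1, \tag{25}
$$

with $\theta_0$ a constant.

The energy of $\Omega$ is a sum of an analytic periodic function over equally spaced momenta. Its dependence on $\Theta$ is therefore exponentially small in $L$, and so is the splitting of the $m$ states. Every other boson state is an excited fermion state. It lies higher by at least $\Delta_T$, up to the same small correction.

For $\chi=\pi/2$ and $g=t$, the Harper bands are given by $|(E/t)^4-8(E/t)^2+4|\le4$. Hence $\Delta_T=2\sqrt{2-\sqrt2}\;t\approx1.53\,t$.

### B. Hall conductivity

The Hall conductivity is the Chern number of the ground state multiplet divided by $m$ [21]. Choose $\Omega$ smooth in $\theta_y$ and periodic in $\Theta$. A shift of $\theta_y$ by $2\pi$ is the gauge transformation $Z$, so

$$
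\Omega(\Theta,2\pi)=e^{i\gamma(\Theta)}Z\,\Omega(\Theta,0).
$$

Two such shifts take both Harper chains through a full pumping cycle. A chain filled to density $\chi/2\pi$ has Chern number one [22], which fixes our orientation. Thus $2\gamma$ winds twice around the $\Theta$ circle, and $\gamma$ winds once.

For the bosons, a shift of $\theta_x$ by $2\pi$ permutes the states (25) independently of $\theta_y$. The Chern number of the multiplet is then the winding of $\sum_r\gamma(\Theta_r)$ as $\theta_x$ runs from $0$ to $2\pi$. The $m$ branches together cover the $\Theta$ circle once, so this winding is one and

$$
\sigma_{xy}=1/m . \tag{26}
$$

## VI. Conclusions

We have solved a two-leg boson ladder that has a Laughlin precursor at every rung hopping. The central charge, the Luttinger parameter from number fluctuations, and the thin torus Hall conductivity were obtained numerically in Ref. [6]. For $H_\xi$ they are exact, as are the gap, the fractional charge and the phase boundaries, for every even $m$.

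In this model the precursor is a lobe of the Meissner phase whose tip lies at $\nu=1/m$. The path (20) gives the same continuity for point bosons at weak rung hopping. This supports the interpretation suggested in Ref. [9]. On the open ladder, $K^e$ and $Q$ vary continuously with density, while on the torus the fraction $1/m$ is quantized. We note that gaps have recently been proved for Laughlin parent Hamiltonians in the lowest Landau level [23]. Those results do not concern the gapless ladder.

Our exact solution requires a boson length matched to the flux, together with the contact interaction of Eqs. (4) and (5). Neither it nor Sec. IV covers point bosons at $V_\perp=0$ and $g=t$, the parameters simulated in Ref. [6]. We expect the $c=1$ region found there to be a single phase as well, but we have not proved it. Following Eq. (20) numerically would test this expectation.

## Appendix A: Fermi sea on the half line

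Let $h$ be the one-particle Hamiltonian on the half line, with parameters in the region (13). Let $u_k$ be the normalized spinor of the lower band. It is analytic and periodic in $k$ because $g>0$.

For energies near $\mu$, Eq. (12) has one root inside $(-1,1)$ and one outside $[-1,1]$. There are thus two propagating solutions, one decaying solution $z_k^yw_k$, and one growing solution. The bounded solution that vanishes at $y=0$ is

$$
\psi_k(y)=e^{-iky}u_{-k}+r_ke^{iky}u_k+a_kz_k^yw_k .
$$

The spinors $u_k$ and $w_k$ are independent, since otherwise a solution vanishing at $y=0$ would carry a current. Hence $r_k$ and $a_k$ are analytic, and current conservation gives $|r_k|=1$. There is no bound state near $\mu$, because $z_k^yw_k$ does not vanish at $y=0$. The finite size Fermi projectors therefore converge to the projector $P$ on $h<\mu$.

Split the Fermi step function into a smooth function and a piece supported near $\mu$. For the smooth function, the half-line and bulk kernels differ by less than any inverse power of $y+y'$. This is because they agree for polynomials of degree below $y+y'$.

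For the other piece, insert $\int|\psi_k\rangle\langle\psi_k|\,dk/2\pi$ and integrate by parts. We obtain $P=P_\infty+R$, where $P_\infty$ is the bulk projector and

$$
R(y,y')=\frac{\Gamma e^{ik_F(y+y')}+\Gamma^\dagger e^{-ik_F(y+y')}}{y+y'}+O\Big(\frac1{(y+y')^2}+\frac{e^{-\kappa y}}{y'}+\frac{e^{-\kappa y'}}{y}\Big). \tag{A1}
$$

Here $\Gamma$ is a constant matrix and $\kappa>0$. Summing the diagonal gives $\langle N_f(\ell)\rangle=\rho\ell+O(1)$.

Let $B$ be the block of $P$ with $1\le y\le\ell<y'$, and let $s_i\in[0,\frac12]$ be its singular values. The number variance is $\sum_is_i^2$. The entropy is $\sum_i\eta(s_i)$, where $\eta(s)$ is the binary entropy of $\lambda$, with $\lambda(1-\lambda)=s^2$. Both functions of $s$ are Lipschitz. Since $\sum_i|s_i(B)-s_i(B')|\le\|B-B'\|_1$ [24], changing $B$ by an operator of bounded trace norm changes both sums by $O(1)$.

The block of $R$ has bounded trace norm. For the leading term of Eq. (A1), write $1/(y+y')=\int_0^\infty e^{-s(y+y')}ds$. The trace norm is then at most a constant times

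$$
\int_0^\infty\sqrt{\ell/2s}\;e^{-s\ell}\,ds=O(1).
$$

For the error terms, the sum of the Euclidean norms of the rows is $O(1)$, which also bounds the trace norm.

Next, $P_\infty=UP_0U^\dagger$. Here $P_0$ is the kernel $\sin k_F(y-y')/\pi(y-y')$, and $U$ is the isometry with symbol $u_k$. The kernel of $U$ decays exponentially. Its commutator with the projector on any interval therefore has bounded trace norm.

It follows that $B$ has the same variance and entropy as the block of $P_0$, up to $O(1)$. So does a single open chain, whose reflected term also has the form (A1). The variance is

$$
\sum_{r\ge1}\min(r,\ell)\,\frac{\sin^2k_Fr}{\pi^2r^2}+O(1)=\frac{\ln\ell}{2\pi^2}+O(1).
$$

The entropy of the first $\ell$ sites of a single open chain with $0<k_F<\pi$ is $\frac16\ln\ell+O(1)$ [25]. The same therefore holds for the fermion ladder.

## Appendix B: Entanglement entropy of the bosons

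Let $S_\ell$ be the boson entropy for the cut after rung $\ell$. Let $S'_y$ be the fermion entropy for the cut after rung $y$. At fixed $N$, the sign in Eq. (7) factorizes across any cut and does not affect entanglement.

We use two standard facts about pure states.

(a) Moving a subsystem of dimension $d$ across a cut changes the entropy by at most $\ln d$.

(b) A projective measurement on one side changes the average entropy by at most the Shannon entropy of the outcome.

Set $y_0=\lfloor(1-\xi n)\ell\rfloor$, $M=N_b(\ell)$, $M'=N_f(y_0)$ and $y(M)=\ell-\xi(M-1)$. Subscripts on $\Psi$ denote normalized projections on given outcomes, and $\mathbb E$ averages over outcomes.

By Sec. III C, $\mathbb E|y(M)-y_0|$ and $\mathbb E|y(M')-y_0|$ are $O(\sqrt{\ln\ell})$. The variances of $M$ and $M'$ are $O(\ln\ell)$, so their Shannon entropies are $O(\ln\ln\ell)$. We write $\approx$ for equality up to $O(\sqrt{\ln\ell})$.

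At fixed $M$, the bosons to the left of the cut have $y\le y(M)$. Those to the right have $y>y(M)-\xi$. The two cuts thus differ by a register of dimension at most $4^\xi$, which holds the right bosons in the shared window. Facts (a) and (b) give

$$
S_\ell(\Psi)\approx\mathbb E\,S_\ell(\Psi_M)\approx\mathbb E\,S'_{y(M)}(\Psi_M).
$$

Move the cut to $\max\{y(M),y_0\}$, measure $M'$ on its left, and move the cut to $y_0$. This gives

$$
S_\ell(\Psi)\approx\mathbb E\,S'_{y_0}(\Psi_{M,M'}).
$$

Now start from $S'_{y_0}(\Psi)$ and measure $M'$. A particle beyond $y_0$ has $j>M'$. If it is also beyond $y(M')$, then $x_j>\ell$. So $M$ can be measured to the left of $\max\{y(M'),y_0\}$. Moving the cut there, measuring $M$, and moving it back gives

$$
S'_{y_0}(\Psi)\approx\mathbb E\,S'_{y_0}(\Psi_{M,M'}).
$$

Hence $S_\ell(\Psi)\approx S'_{y_0}(\Psi)=\frac16\ln\ell+O(1)$, which completes Eq. (16).

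## Appendix C: Amplitude of the pinning term

As $V_\perp\to\infty$, the $g=0$ ground state factorizes [26]. The positions form a spinless Fermi sea of density $n$, and the sequence of leg indices forms a Heisenberg chain. Apart from the phase $e^{i\beta nx}$, the rung operator of Eq. (19) becomes $n_xe^{-i\beta N_{<x}}\sigma^+_{N_{<x}+1}$.

By Eq. (7), the smooth part of $\sigma^+$ is the staggered spin of the Heisenberg chain. Its amplitude is nonzero and independent of $\beta$.

For the charge factor, put $a=\beta/2\pi$. The generalized Fisher–Hartwig expansion of $\langle e^{-i\beta N_r}\rangle$, with $N_r$ the particle number on $r$ sites, contains the harmonic [27]

$$
e^{-i\beta nr}\,[G(1+a)G(1-a)]^2\,(2r\sin\pi n)^{-2a^2},
$$

where $G$ is the Barnes function. Each end of the string contributes the square root of this coefficient. The identity

$$
n_xe^{-i\beta N_{<x}}=\frac{e^{-i\beta N_{<x+1}}-e^{-i\beta N_{<x}}}{e^{-i\beta}-1}
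$$

multiplies its modulus by $\sin(\pi an)/\sin(\pi a)$. Using $G(1+a)G(1-a)/\sin\pi a=G(2+a)G(2-a)/\pi a$, we find

$$
|A(\beta)|\propto G(2+a)\,G(2-a)\,\frac{\sin\pi an}{\pi a}\,(2\sin\pi n)^{-a^2}.
$$

The right side equals the density $n$ at $a=0$, and the $2k_F$ density amplitude $1/2\pi$ at $a=1$, as it should. It is strictly positive on $0\le a\le1$. By continuity in $V_\perp$, the amplitude stays nonzero at large finite repulsion.

## Appendix D: Boundary conditions on the ring

Unroll the ring by setting $x_{N+1}=x_1+L$, and impose the constraints on all $N$ consecutive pairs. A boson state is then a function $\Psi(x_1,\dots,x_N)$, with values in the space of leg indices, that satisfies

$$
\Psi(x_2,\dots,x_N,x_1+L)_{\alpha_2\dots\alpha_N\alpha_1}=e^{i\theta_x}\,\Psi(x_1,\dots,x_N)_{\alpha_1\dots\alpha_N}. \tag{D1}
$$

Define $F(y)=\prod_j(\sigma_j^z)^{j-1}\Psi(x)$, with $y_1\le\dots\le y_N\le y_1+L'$ given by Eq. (6). The prefactor turns each contact state into a singlet. This includes the pair $(N,1)$, because $N$ is even. It also cancels the sign in

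$$
\cos(\chi x_j+\theta_y/2)=(-1)^{j-1}\cos(\chi y_j+\theta_y/2).
$$

Compare $F$ with a fermion wave function of twist $\Theta$. Restrict that function to the same region and multiply it by $2^{-D/2}$, where $D$ counts coincidences. At a coincidence, two hops leave the region. Antisymmetry folds them back and produces twice the singlet projector. After the rescaling, each hop carries $\sqrt2$ per coincidence made or broken. The fermion and boson Hamiltonians therefore act as the same difference operator.

It remains to match the boundary conditions. Define the cyclic relabeling

$$
(\mathcal CF)(y)_{\alpha_1\dots\alpha_N}=F(y_2,\dots,y_N,y_1+L')_{\alpha_2\dots\alpha_N\alpha_1}.
$$

For even $N$, the fermion states of twist $\Theta$ are exactly the functions with $\mathcal CF=-e^{i\Theta}F$.

The relabeling in Eq. (D1) sends $y$ to $(y_2+\xi,\dots,y_N+\xi,\,y_1+L'+\xi)$. It also changes the exponent of every $\sigma_j^z$ by an odd number. Equation (D1) is therefore $\mathcal C\mathcal TF=e^{i\theta_x}F$. On the boson Hilbert space, $\mathcal T$ is unitary and commutes with the Hamiltonian. Diagonalizing it also diagonalizes $\mathcal C$, and Eq. (24) follows.
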